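# Exact Newton polytopes of weight functions and K-theoretic stable envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rimányi, Tarasov and Varchenko proved that the Newton polytope of an off-diagonal restriction of a trigonometric weight function fits inside that of the diagonal restriction. We sharpen this inclusion to exact formulas. For every partial flag variety and every alcove, we compute the Newton polytope of the weight function itself, and the exact degrees of all its restrictions along attracting and repelling cocharacters. For Grassmannians and all other minuscule varieties, we compute the entire Newton polytope of every restriction. Finally, we prove that no formula of this kind covers all flag varieties and alcoves unless the polynomial hierarchy collapses.

## 1. Introduction

### 1.1. Setting

Fix $\lambda\in\mathbb Z_{\ge0}^N$, and put $n_k=\lambda_1+\dots+\lambda_k$ and $n=n_N$. The torus fixed points of the partial flag variety $\mathcal F_\lambda$ are indexed by words $I=I(1)\cdots I(n)$ containing $\lambda_k$ letters $k$. Write
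$$I^{(k)}=\{i: I(i)\le k\}=\{i^{(k)}_1<\dots<i^{(k)}_{n_k}\}.$$
A *slope* is a vector $\nu\in\mathbb R^N$ whose coordinates have non-integral differences. For $j\ne k$ write $\nu_k-\nu_j=m_{jk}+\varepsilon_{jk}$, with $m_{jk}\in\mathbb Z$ and $0<\varepsilon_{jk}<1$. The integers $m_{jk}$ specify the *alcove* of $\nu$.

Take variables $t^{(k)}_a$ for $k\le N$ and $a\le n_k$, with $t^{(N)}_a=z_a$. An *edge* is a triple $e=(k,a,c)$ with $k<N$, $a\le n_k$, $c\le n_{k+1}$. Let $x_e=t^{(k+1)}_c/t^{(k)}_a$, and let $\beta_e$ be its exponent vector. Call $e$ *marked* if $i^{(k+1)}_c=i^{(k)}_a$, and in that case put $m_e=m_{I(i^{(k)}_a),\,k+1}$. Define
$$\psi_e=\begin{cases}1-hx_e,& i^{(k+1)}_c<i^{(k)}_a,\\ x_e^{-m_e},& e\text{ marked},\\ 1-x_e,& i^{(k+1)}_c>i^{(k)}_a,\end{cases}
\qquad
U_I=\prod_e\psi_e\ \prod_{k<N}\prod_{a<b}\frac{1-ht^{(k)}_b/t^{(k)}_a}{1-t^{(k)}_b/t^{(k)}_a}.$$
The *weight function* of [RTV] is the Laurent polynomial
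$$W_I=(1-h)^{n_1+\dots+n_{N-1}}\sum_{w\in\mathfrak S}w(U_I),\qquad \mathfrak S=S_{n_1}\times\dots\times S_{n_{N-1}}.$$

Let $W_{I,J}$ be its value when each set of variables $t^{(k)}$ is replaced by $\{z_j:j\in J^{(k)}\}$. By [RTV, Theorem 5.1], the restriction $\mathrm{Stab}_I|_J$ of the K-theoretic stable envelope of $T^*\mathcal F_\lambda$ equals $W_{I,J}$, up to a power of $h^{1/2}$ and a factor depending only on $J$. Other chambers are obtained by permuting indices.

Throughout, $h$ is an indeterminate treated as a scalar, $\mathcal N(f)$ is the Newton polytope of $f$, and real exponents are allowed. The function $\operatorname{ord}_\xi f=\min_{p\in\mathcal N(f)}\langle\xi,p\rangle$ extends to a valuation on fractions. Empty minima are $+\infty$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. Put
$$S_I=\prod_i z_i^{-\nu_{I(i)}},\qquad \overline W_{I,J}=S_IW_{I,J},\qquad O_{I,J}=\mathcal N(\overline W_{I,J}),$$
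$$g_{I,J}(\xi)=\operatorname{ord}_\xi\big(\overline W_{I,J}/\overline W_{J,J}\big).$$
The diagonal polytope $O_{J,J}$ is an explicit zonotope. So knowing the *gap* $g_{I,J}$ is the same as knowing $O_{I,J}$.

### 1.2. Previous results

The Newton polytope theorem [RTV, Theorem 3.9] states that
$$O_{I,J}\subseteq O_{J,J},\qquad\text{that is,}\qquad g_{I,J}\ge0. \tag{1}$$
This inclusion has since been proved for motivic Chern classes [FRW, AMSS, K], and for every $G/P$ and every slope [KW]. Stable envelopes satisfying it have been constructed on much more general spaces [O, COZZ]. Some versions are strict, in that they exclude a vertex of the larger polytope. Certain limits of the restrictions of Segre motivic classes are known to be twisted $R$-polynomials [SXZ].

These results bound the off-diagonal polytopes or compute extreme coefficients. To my knowledge, the polytopes themselves have not been determined, even for Grassmannians.

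### 1.3. New results

**Theorem A.** *For all $\lambda$, $I$ and all alcoves, the Newton polytope of $W_I$ in the variables $t,z$ is*
$$\mathcal N(W_I)=\operatorname{conv}\bigcup_{w\in\mathfrak S}wZ_I,\qquad Z_I=\sum_{e\text{ unmarked}}[0,\beta_e]-\sum_{e\text{ marked}}m_e\beta_e .$$

To describe the restrictions we use the subadditive function
$$c_\varepsilon(\eta)=\varepsilon\eta-\min(0,\eta).$$
For $0<\varepsilon<1$ it is positive at every $\eta\neq0$. It is the order of $y^\varepsilon/(1-y)$ when the monomial $y\neq1$ has order $\eta$.

A *table* for $(I,J)$ is a family of bijections $\pi_k:I^{(k)}\to J^{(k)}$ with $\pi_N=\mathrm{id}$ and $\pi_{k+1}^{-1}\pi_k(i)\le i$ for all $k<N$ and $i\in I^{(k)}$. Its cost is
$$\sum_{k<N}\ \sum_{i\in I^{(k)}}c_{\varepsilon_{I(i),k+1}}\big(\xi_{\pi_{k+1}(i)}-\xi_{\pi_k(i)}\big).$$

Let $J^*$ be the weakly decreasing word, and let $s_a$ exchange positions $a$ and $a+1$. Fix a sequence $s_{a_1},\dots,s_{a_\ell}$ that turns $J$ into $J^*$ by exchanging an ascent at each step. Let $p_r<p'_r$ be the original positions of the letters exchanged at step $r$.

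A *route* is a sequence $I=I_0,\dots,I_\ell=J^*$ with $I_r\in\{I_{r-1},s_{a_r}I_{r-1}\}$. Step $r$ is a *pause* if $I_r=I_{r-1}$ and the letters $k=I_r(a_r)$, $l=I_r(a_r+1)$ differ. A pause costs $c_{\varepsilon_{lk}}(\xi_{p'_r}-\xi_{p_r})$, and other steps cost nothing.

**Theorem B.** *Let $\lambda,\nu,I,J$ be arbitrary.*

1. *For every $\xi$, the gap $g_{I,J}(\xi)$ is at least the minimum cost of a table.*
2. *If $\xi$ is weakly increasing or weakly decreasing, then $g_{I,J}(\xi)$ equals the minimum cost of a route.*

Costs are nonnegative, so part 1 contains (1).

**Theorem C.** *(a) Let $N=2$, $A=J^{(1)}\setminus I^{(1)}$ and $B=I^{(1)}\setminus J^{(1)}$. Let $M$ range over the perfect matchings $M\subseteq A\times B$ with $a<b$ for all $(a,b)\in M$. Then for every $\xi$,*
$$g_{I,J}(\xi)=\min_M\sum_{(a,b)\in M}c_{\varepsilon_{12}}(\xi_b-\xi_a).$$
*Equivalently, with $\mathbf e_i$ the standard basis vectors,*
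$$\mathcal N(\mathrm{Stab}_I|_J)=m_{12}\Big(\sum_{a\in A}\mathbf e_a-\sum_{b\in B}\mathbf e_b\Big)+\operatorname{conv}\bigcup_M\ \sum_{\substack{J(a)=1,\ J(b)=2\\ (a,b)\notin M}}[0,\mathbf e_b-\mathbf e_a].$$

*(b) Let $G/P$ be minuscule, with $G$ simply laced and roots of squared length $2$. Label the fixed points by the weights $\kappa$ of a minuscule Weyl orbit, so that the cotangent weights at $\kappa$ are the roots in $\Phi_\kappa=\{\beta:(\kappa,\beta)=-1\}$. Let $\mathrm{MC}_\mu$ be the motivic Chern class of the Schubert cell through $\mu$, with parameter $-h$. Then*
$$\mathcal N(\mathrm{MC}_\mu|_\kappa)=\mu-\kappa+\operatorname{conv}\bigcup_M\ \sum_{\beta\in\Phi_\kappa\setminus M}[0,\beta],$$
*where $M$ ranges over the sets of pairwise orthogonal positive roots with sum $\mu-\kappa$.*

Part (b) adds the even quadrics, the spinor varieties, the Cayley plane and the Freudenthal variety. By [K], the classes $\mathrm{MC}_\mu$ are stable envelopes up to normalization.

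**Example.** Take $J=112122$, $I=221211$ and $\xi=(-u,v,0,0,-u,v)$ with $u,v\ge0$. The four matchings cost $u$, $v$, $u+v$ and $u+v$. Hence $g_{I,J}(\xi)=\min(u,v)$ for every slope, whereas (1) gives the lower bound $0$. The gap is not linear on a closed Weyl chamber. So, unlike $O_{J,J}$, the polytope $O_{I,J}$ is not a generalized permutohedron.

The last theorem explains why Theorem C needs a hypothesis on the variety. Recall that $\mathsf{C_=P}$ is the class of decision problems asking whether two $\#\mathsf P$ functions take the same value.

**Theorem D.** *The following problem is $\mathsf{C_=P}$-hard. Given $n$, fixed points $I,J$ of the full flag variety, an alcove whose closure contains $0$, and a vertex $p$ of $\mathcal N(W_{J,J})$, decide whether $p\notin\mathcal N(W_{I,J})$.*

*Consequently, unless the polynomial hierarchy collapses to its second level, no rule expresses all $\mathcal N(W_{I,J})$ as convex hulls of zonotopes indexed by polynomial-size objects, with the objects recognizable and their zonotopes computable in polynomial time.*

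Theorem D lets both $N$ and the alcove vary. For a fixed $N\ge3$, I do not determine the whole polytope $O_{I,J}$.

## 2. Proof of Theorems A and B(1)

**Theorem A.** Each fraction $(1-hx)/(1-x)$ has order $0$ for every $\xi$. Thus $\operatorname{ord}_\xi w(U_I)=\min\langle\xi,wZ_I\rangle$. Since $\operatorname{ord}_\xi$ is a valuation, this proves the inclusion $\subseteq$.

The sum $V=\sum_w w(U_I)$ is an antisymmetric Laurent polynomial divided by a product of Vandermonde determinants. It is therefore a Laurent polynomial with coefficients in $\mathbb Z[h]$, and
$$\mathcal N(W_I)=\mathcal N(V)\supseteq\mathcal N(V|_{h=1}).$$
At $h=1$ all the fractions equal $1$. Now substitute $t^{(k)}_a\mapsto(-1)^kt^{(k)}_a$ for all $k\le N$. This preserves supports, commutes with $\mathfrak S$, and negates every $x_e$. It turns $V|_{h=1}$ into
$$\pm\sum_{w\in\mathfrak S}w\Big(\prod_{e\text{ marked}}x_e^{-m_e}\prod_{e\text{ unmarked}}(1+x_e)\Big).$$
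Nothing cancels in this sum, so its Newton polytope is $\operatorname{conv}\bigcup_w wZ_I$. ∎

**Theorem B(1).** The terms of $W_{I,J}$ correspond to all families of bijections $\pi_k:I^{(k)}\to J^{(k)}$ with $\pi_N=\mathrm{id}$, through the substitution $t^{(k)}_a=z_{\pi_k(i^{(k)}_a)}$ in $U_I$. No denominator vanishes. A factor $1-x_e$ vanishes exactly when $\pi_{k+1}(i')=\pi_k(i)$ for some $i'>i$. So the nonzero terms correspond to tables.

Fix a table $\pi$. The monomials $x_e$ of the marked edges have orders $\eta_{k,i}=\xi_{\pi_{k+1}(i)}-\xi_{\pi_k(i)}$. Put
$$E=\sum_{k<N}\ \sum_{p\in J^{(k)}}\ \sum_{p'\in J^{(k+1)}}\min(0,\xi_{p'}-\xi_p).$$
The term indexed by $\pi$ has order
$$E-\sum_{k,i}\big(m_{I(i),k+1}\eta_{k,i}+\min(0,\eta_{k,i})\big)
=E+\operatorname{cost}(\pi)-\sum_{k,i}(\nu_{k+1}-\nu_{I(i)})\eta_{k,i}.$$
Summation by parts in $k$ turns the last sum into
$$\sum_i(\nu_N-\nu_{I(i)})\xi_i-\sum_{k<N}(\nu_{k+1}-\nu_k)\sum_{p\in J^{(k)}}\xi_p
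=\sum_i(\nu_{J(i)}-\nu_{I(i)})\xi_i=\operatorname{ord}_\xi\frac{S_I}{S_J}.$$
So $S_I$ times this term has order $E+\operatorname{ord}_\xi S_J+\operatorname{cost}(\pi)$.

If $I=J$, descending induction on $k$ shows that the only table is $\pi_k=\mathrm{id}$, which costs $0$. Hence $W_{J,J}$ is a single explicit product, and $\operatorname{ord}_\xi\overline W_{J,J}=E+\operatorname{ord}_\xi S_J$. Subtracting proves the claim. ∎

## 3. The recursion, and proof of Theorem B(2)

Let $s=s_a$ act on functions by exchanging $z_a$ and $z_{a+1}$. Put $y=z_{a+1}/z_a$, $k=I(a)$ and $l=I(a+1)$. The exchange relations of [RTV, Theorem 3.2 and Lemma 3.7] can be written as
$$\overline W_{I,J}=\begin{cases}s\overline W_{I,sJ},&k=l,\\[4pt]
\dfrac{h^{[k>l]}(1-y)\,s\overline W_{sI,sJ}+(1-h)\,y^{\varepsilon_{lk}}\,s\overline W_{I,sJ}}{1-hy},&k\ne l.\end{cases}\tag{2}$$
Also $W_{I,J}=0$ unless $J\le I$ in Bruhat order [RTV, Lemma 3.4].

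Suppose $J(a)<J(a+1)$. Then $W_{J,sJ}=0$, so (2) gives $\overline W_{J,J}=\frac{1-y}{1-hy}\,s\overline W_{sJ,sJ}$. Define
$$Q=h^{-1/2}-h^{1/2},\qquad \rho(y)=\frac{h^{-1/2}-h^{1/2}y}{1-y},\qquad
F_{I,J}=h^{(\operatorname{inv}J-\operatorname{inv}I)/2}\,\frac{\overline W_{I,J}}{\overline W_{J,J}},$$
where $\operatorname{inv}$ counts inversions. Then $g_{I,J}(\xi)=\operatorname{ord}_\xi F_{I,J}$ and $F_{I,J^*}=[I=J^*]$. Dividing (2) by the diagonal relation gives
$$F_{I,J}=\begin{cases}\rho(y)\,sF_{I,sJ},&k=l,\\[2pt] sF_{sI,sJ}+Q\,\dfrac{y^{\varepsilon_{lk}}}{1-y}\,sF_{I,sJ},&k\ne l.\end{cases}\tag{3}$$
Iterating gives a subword formula of a familiar type (compare [LLT, SZZ]). With $y_r=z_{p'_r}/z_{p_r}$,
$$F_{I,J}=\sum_{\text{routes}}\ \prod_{r=1}^{\ell}
\begin{cases}1,&I_r\ne I_{r-1},\\ Q\,y_r^{\varepsilon_{lk}}/(1-y_r),&\text{a pause with letters }k,l,\\ \rho(y_r),&\text{otherwise.}\end{cases}\tag{4}$$
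The order of each summand is the cost of its route.

If $\xi$ is strictly increasing, every $y_r$ has positive order. Expand in the $y_r$. The lowest term of each summand is a monomial with coefficient of the form $Q^ih^{-j/2}$. These coefficients are positive for $0<h<1$, so they cannot cancel.

If $\xi$ is strictly decreasing, expand in the $y_r^{-1}$. The lowest coefficients are now $(-Q)^ih^{j/2}$, which are positive for $h>1$. The weakly monotone cases follow by continuity. ∎

## 4. Proof of Theorem C

### 4.1. A common setting

Take a simply laced root system with $(\beta,\beta)=2$, and a Weyl orbit $\Lambda$ with $(\mu,\beta)\in\{0,\pm1\}$ for all $\mu\in\Lambda$ and all roots $\beta$. Fix $\varepsilon\in[0,1]$ and put $\phi(\beta)=z^{\varepsilon\beta}/(1-z^\beta)$.

We study functions $F_{\mu,\kappa}$ with two properties. First, $F_{\mu,\kappa}=[\mu=\kappa]$ if $\kappa$ is dominant. Second, if $\alpha$ is a simple root with $(\kappa,\alpha)=-1$, and $s=s_\alpha$, $\kappa'=s\kappa=\kappa+\alpha$, then
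$$F_{\mu,\kappa}=\begin{cases}\rho(z^\alpha)\,sF_{s\mu,\kappa'},&(\mu,\alpha)=0,\\ sF_{s\mu,\kappa'}\pm Q\,\phi(\pm\alpha)\,sF_{\mu,\kappa'},&(\mu,\alpha)=\pm1.\end{cases}\tag{5}$$

For part (a), take the positive roots $\mathbf e_b-\mathbf e_a$ with $a<b$, and set
$$\mu=\sum_{I(i)=1}\mathbf e_i,\qquad \kappa=\sum_{J(i)=1}\mathbf e_i,\qquad \varepsilon=\varepsilon_{12}.$$
Then (5) is (3), because $z^{(1-\varepsilon)\alpha}/(1-z^\alpha)=-\phi(-\alpha)$.

For part (b), we use [MNS, Theorem 1.2]. Let $(s^Lf)|_\kappa=s(f|_{s\kappa})$. That theorem says that the operator
$$\frac{(1-hz^{-\alpha})s^L-(1-h)}{1-z^{-\alpha}}$$
sends $\mathrm{MC}_\mu$ to $\mathrm{MC}_{s\mu}$, $\ h\mathrm{MC}_\mu$ or $(h-1)\mathrm{MC}_\mu+h\mathrm{MC}_{s\mu}$, according as $(\mu,\alpha)=-1$, $0$ or $1$. Solve for $s^L\mathrm{MC}_\mu$ and apply $s^L$. The result is (2) with $y=z^\alpha$, $\varepsilon_{12}=1$ and $\varepsilon_{21}=0$, the three cases corresponding to $k<l$, $k=l$ and $k>l$. The normalization of Section 3, with cell dimensions in place of inversions, then gives (5) with $\varepsilon=1$.

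In both cases the diagonal restriction is, up to a power of $h^{1/2}$,
$$D_\kappa=\prod_{\beta\in\Phi_\kappa,\ \beta>0}(1-z^\beta)\prod_{\beta\in\Phi_\kappa,\ \beta<0}(1-hz^\beta).$$
For (a) this is [RTV, Lemma 3.5]. For (b) it is the value of the motivic Chern class at a point of a smooth cell.

### 4.2. Orthogonal decompositions

Let $\mathcal M(\mu,\kappa)$ be the family of sets of pairwise orthogonal positive roots with sum $\mu-\kappa$. In case (a) these are exactly the matchings in the theorem. If $\beta\in M\in\mathcal M(\mu,\kappa)$, then $(\mu-\kappa,\beta)=2$, so
$$(\mu,\beta)=1,\qquad(\kappa,\beta)=-1.\tag{6}$$
Put
$$d(\mu,\kappa)=\tfrac12|\mu-\kappa|^2=(\mu,\mu-\kappa),\qquad c(\beta)=c_\varepsilon(\langle\xi,\beta\rangle),\qquad c(M)=\sum_{\beta\in M}c(\beta).$$

**Lemma 1.** *If $\mu-\kappa=\beta_1+\dots+\beta_r$ with positive roots $\beta_i$, then some $M\in\mathcal M(\mu,\kappa)$ satisfies $c(M)\le\sum_i c(\beta_i)$.*

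*Proof.* If two of the roots have negative inner product, replace them by their sum. This is a positive root, and the cost does not increase. Eventually all inner products are nonnegative. If $r$ roots remain, then
$$2r\le|\mu-\kappa|^2=2\sum_i(\mu,\beta_i)\le2r.$$
Equality holds, so the remaining roots are pairwise orthogonal. ∎

**Lemma 2.** *For all $\mu,\kappa\in\Lambda$:*

1. *$\operatorname{ord}_\xi F_{\mu,\kappa}\ge\min_{M\in\mathcal M(\mu,\kappa)}c(M)$ for every $\xi$.*
2. *$Q^{-d(\mu,\kappa)}F_{\mu,\kappa}$ is a Laurent polynomial in $h^{1/2}$. Its value at $h^{1/2}=1$ is $\sum_{M\in\mathcal M(\mu,\kappa)}\prod_{\beta\in M}\phi(\beta)$.*

*Proof.* For dominant $\kappa$, both claims follow from (6). Otherwise choose $\alpha$ as in (5), and assume by induction that the claims hold for $\kappa'$. We use three facts.

(i) The map $M\mapsto sM$ is a bijection from $\mathcal M(s\mu,\kappa')$ onto the members of $\mathcal M(\mu,\kappa)$ that do not contain $\alpha$. Indeed, $(\kappa',\alpha)=1$, so by (6) no member of $\mathcal M(s\mu,\kappa')$ contains $\alpha$. The reflection $s$ permutes the other positive roots.

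(ii) By (6), members of $\mathcal M(\mu,\kappa)$ containing $\alpha$ exist only if $(\mu,\alpha)=1$. In that case they are exactly the sets $M\cup\{\alpha\}$ with $M\in\mathcal M(\mu,\kappa')$, and $sM=M$. To see this, it suffices to show that every such $M$ is orthogonal to $\alpha$. No $\beta\in M$ has $(\beta,\alpha)<0$, since otherwise $\alpha+\beta$ would be a root with $(\mu,\alpha+\beta)=2$. On the other hand, $\sum_{\beta\in M}(\beta,\alpha)=(\mu-\kappa',\alpha)=0$.

(iii) We have $d(s\mu,\kappa')=d(\mu,\kappa)$ and $d(\mu,\kappa')=d(\mu,\kappa)-(\mu,\alpha)$.

To prove claim 2, divide (5) by $Q^{d(\mu,\kappa)}$ and put $h^{1/2}=1$, so that $\rho=1$. By (i) and (iii), the first term gives the sets not containing $\alpha$. If $(\mu,\alpha)=1$, the second term gives the sets containing $\alpha$, by (ii) and (iii). If $(\mu,\alpha)=-1$, the second term retains a factor $Q^2$ and vanishes.

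For claim 1, note that $\operatorname{ord}_\xi\rho=0$, $\operatorname{ord}_\xi\phi(\beta)=c(\beta)$ and $\operatorname{ord}_\xi(sf)=\operatorname{ord}_{s\xi}f$. Facts (i) and (ii) give the required bound for every term of (5), except the second term when $(\mu,\alpha)=-1$. That term either vanishes or has order at least $c(-\alpha)+c(sM)$ for some $M\in\mathcal M(\mu,\kappa')$.

Here $(\mu-\kappa',\alpha)=-2$. So some $\gamma\in M$ has $(\gamma,\alpha)=-1$, that is, $\gamma=s\gamma-\alpha$. The roots $\gamma$ and $s\beta$, for $\beta\in M\setminus\{\gamma\}$, are positive. Their sum is $s(\mu-\kappa')-\alpha=\mu-\kappa$. By subadditivity their total cost is at most $c(-\alpha)+c(sM)$. Lemma 1 completes the induction. ∎

### 4.3. The polytope

Put
$$P=Q^{-d(\mu,\kappa)}z^{-\varepsilon(\mu-\kappa)}D_\kappa F_{\mu,\kappa},\qquad Z_M=\sum_{\beta\in\Phi_\kappa\setminus M}[0,\beta].$$
Up to nonzero scalars, $P$ equals $z^{m_{12}(\mu-\kappa)}\mathrm{Stab}_I|_J$ in case (a), and $z^{\kappa-\mu}\mathrm{MC}_\mu|_\kappa$ in case (b). In particular, it is a Laurent polynomial in $z$. By the definition of $c$,
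$$\min\langle\xi,Z_M\rangle=\operatorname{ord}_\xi\big(z^{-\varepsilon(\mu-\kappa)}D_\kappa\big)+c(M).\tag{7}$$
Lemma 2(1) therefore gives $\mathcal N(P)\subseteq\operatorname{conv}\bigcup_MZ_M$.

By Lemma 2(2), the coefficients of $P$ are regular at $h^{1/2}=1$, and
$$P|_{h^{1/2}=1}=\sum_M\ \prod_{\beta\in\Phi_\kappa\setminus M}(1-z^\beta).$$
Every $\beta\in\Phi_\kappa$ has $(\kappa,\beta)=-1$. So each occurrence of a monomial $z^\gamma$ in this sum has the same sign, namely $(-1)^{(\kappa,\gamma)}$. Nothing cancels, and $\mathcal N(P)$ contains every $Z_M$.

Thus $\mathcal N(P)=\operatorname{conv}\bigcup_MZ_M$. This proves both polytope formulas, and (7) gives the formula for the gap. ∎

When $N=2$, every table writes $\mu-\kappa$ as a sum of positive roots, and every matching gives a table of the same cost. So Lemma 1 shows that Theorem B(1) is an equality for Grassmannians.

## 5. Proof of Theorem D

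We first identify vertex coefficients with matrix entries of certain braids in the Hecke algebra. We then show that these braids simulate arbitrary braids interleaved with projections, and use this to encode a signed counting problem.

### 5.1. Vertex coefficients

Take a finite set of *colours*, totally ordered by $\prec$. Consider the vector space whose basis $|u\rangle$ consists of all arrangements of the colours. Define operators acting on positions $a,a+1$ by
$$T_a^+|kl\rangle=|lk\rangle+Q\,[k\succ l]\,|kl\rangle,\qquad T_a^-|kl\rangle=|lk\rangle-Q\,[k\prec l]\,|kl\rangle .$$
This is the regular representation of the Hecke algebra. In particular, the $T_a^+$ satisfy the braid relations, and $T_a^-=(T_a^+)^{-1}$.

Draw a product $T^{\sigma_\ell}_{a_\ell}\cdots T^{\sigma_1}_{a_1}$ as a wiring diagram, labelling the wires by their initial positions. Call the product *layered* if no two wires cross twice and the wires have distinct heights $\xi_i$ such that $\sigma_r=+$ exactly when the wire moving left at step $r$ is the higher one. Such braids are also known as Mikado braids.

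**Lemma 3.** *From a layered product $X$, its heights, and arrangements $u,u'$, one can construct in polynomial time an instance of the problem in Theorem D such that $p\notin\mathcal N(W_{I,J})$ if and only if $\langle u'|X|u\rangle=0$.*

*Proof.* Name the colours $1,\dots,n$ so that $u'=J^*=n\cdots21$. Put $I=u$ and $J=s_{a_1}\cdots s_{a_\ell}J^*$. No two wires cross twice, so $s_{a_1},\dots,s_{a_\ell}$ sorts $J$ by exchanging ascents. Choose $\nu\in(0,1)^n$ with $\nu_k<\nu_l$ exactly when $k\prec l$. Let $p$ be the unique vertex of $\mathcal N(W_{J,J})$ minimizing $\xi$. It can be read off from the product formula for $W_{J,J}$.

Scale $\nu$ to $0$ inside its alcove. Then $S_I,S_J\to1$ and $\varepsilon_{lk}\to[k\prec l]$. In the limit, (1) gives $\mathcal N(W_{I,J})\subseteq\mathcal N(W_{J,J})$. Hence $p\in\mathcal N(W_{I,J})$ exactly when $z^p$ occurs in $W_{I,J}$. This happens exactly when $W_{I,J}/W_{J,J}$ has a nonzero limit along $z_i=\tau^{\xi_i}$ as $\tau\to0^+$.

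Compute this limit by (4). All letters are distinct, so no factor $\rho$ occurs. A pause contributes $Qy_r^{[k\prec l]}/(1-y_r)$. This tends to $Q[k\succ l]$ if $\sigma_r=+$, and to $-Q[k\prec l]$ if $\sigma_r=-$. So the limit is $\langle u'|X|u\rangle$, up to a power of $h^{1/2}$. ∎

### 5.2. Programs

Work with $m$ colours. A *test* of sign $+$ is the projection onto the arrangements whose last colour lies in a given upper set for $\prec$. A test of sign $-$ uses a lower set. The identity is a test of either sign. A *program* is any product of tests and operators $T_a^\pm$.

**Lemma 4.** *Every matrix entry of a program equals, up to a factor $\pm Q^{-L}$, a matrix entry of a layered product constructible in polynomial time.*

*Proof.* Put $C_i^\sigma=T_i^\sigma T_{i+1}^\sigma\cdots T_{m-1}^\sigma$, with $C_m^\sigma=1$. A *move* is an operator $C_i^\sigma\Pi$, where $\Pi$ is a test of sign $\sigma$.

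Let $H_i^\sigma=C^\sigma_{m-1}\cdots C_i^\sigma$, with $H_i^\sigma=1$ for $i\ge m$. This is the half twist on positions $i,\dots,m$, so $(H_i^\sigma)^{-1}=H_i^{-\sigma}$. It follows that
$$T_i^\sigma=C_i^\sigma(C_{i+1}^\sigma)^{-1}=C_i^\sigma H_{i+1}^{-\sigma}H_{i+2}^\sigma$$
is a product of $O(m)$ moves. We may therefore assume that the program consists of moves $C_{i_r}^{\sigma_r}\Pi_r$, performed in the order $r=1,\dots,L$.

Add colours $f_1,\dots,f_L$, inserting $f_r$ in the order $\prec$ at the cut that defines $\Pi_r$. On $m+L$ positions perform $L$ rounds, round $r$ being
$$T^{\sigma_r}_{i_r}T^{\sigma_r}_{i_r+1}\cdots T^{\sigma_r}_{m+r-1}.$$
Call the resulting product $X$. In round $r$, wire $m+r$ moves left across wires with smaller labels, so no pair crosses twice. Give wire $i\le m$ the height $i$, and wire $m+r$ the height $\sigma_r(m+r)$. Then $X$ is layered.

Expand the entry $\langle u'f_L\cdots f_1|X|uf_1\cdots f_L\rangle$ as a sum over sequences of intermediate arrangements. In each round, a colour moves right by at most one position. The colour $f_j$ must finish in position $m+L+1-j$. So after round $r\ge j$, its position is at least $m+r+1-j$ and at most $m+r$. Taking $j=1,\dots,r$ in turn shows that positions $m+1,\dots,m+r$ then hold $f_r,\dots,f_1$.

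Thus in round $r$ the operators with indices greater than $m$ all exchange their colours, with weight $1$. The operator $T_m^{\sigma_r}$ does not exchange its colours. Its weight is $\sigma_rQ$ if the colour in position $m$ passes the test $\Pi_r$, and $0$ otherwise. The remaining operators apply $C_{i_r}^{\sigma_r}$. So the entry equals $\pm Q^L$ times the $(u',u)$ entry of the program. ∎

### 5.3. Signed counting

Let $\Sigma$ be a list of constraints $x_j\le x_i$, with $i<j$, on variables $x_1,\dots,x_v\in\{0,1\}$. Put
$$Z(\Sigma)=\sum_{x\text{ satisfying }\Sigma}(-1)^{x_1+\dots+x_v}.$$

**Lemma 5.** *One can construct in polynomial time a program with a matrix entry equal to $Q^v\big(Q^2(1+Q^2)\big)^{|\Sigma|}Z(\Sigma)$.*

*Proof.* A *bit* is a pair of consecutive colours $A_0\prec A_1$ occupying two adjacent positions. It has value $x$ if the right position holds $A_x$. Use one bit for each variable, ordered under $\prec$ by index. Add a lowest bit held at value $1$ and a highest bit held at value $0$.

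The relative order of colours from different bits does not depend on the values of the bits. So one of $T^\pm$ simply exchanges two such colours, with weight $1$. Let $A\prec B$ be bits with values $x,y$. We can thus bring their right colours $\mathsf a=A_x$ and $\mathsf b=B_y$ to the last two positions, in either order, and later return them.

Let $\Pi$ be the product of two tests requiring the last colour to lie strictly between $A_0$ and $B_1$. It multiplies $|\mathsf{ba}\rangle$ by $x$ and $|\mathsf{ab}\rangle$ by $1-y$. With $T^\pm$ acting on the last two positions,
$$\langle\mathsf{ab}|T^-\Pi T^-|\mathsf{ab}\rangle=x+Q^2(1-y)=:G(x,y),$$
$$\langle\mathsf{ba}|T^+\Pi T^+|\mathsf{ba}\rangle=Q^2x+1-y=:G'(x,y).$$
One further test removes the other output arrangement. So programs can multiply by $G$ or $G'$, evaluated at any two bits. Using the two constant bits, we can multiply by
$$G(x,y)\,G'(1,x)\,G'(y,0)=Q^2(1+Q^2)\,[y\le x].$$
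This identity is checked on the four values of $(x,y)$.

Start each variable bit in $|A_1A_0\rangle$ and apply $T^+$ to it. This gives value $0$ with weight $Q$ and value $1$ with weight $1$. Impose every constraint as above. Finally, apply $T^-$ to each variable bit and take the coefficient of $|A_0A_1\rangle$. This multiplies value $0$ by $1$ and value $1$ by $-Q$. Each variable therefore contributes $Q(-1)^x$, as required. ∎

**Lemma 6.** *Deciding whether $Z(\Sigma)=0$ is $\mathsf{C_=P}$-hard.*

*Proof.* By the parsimonious Cook–Levin reduction, it is $\mathsf{C_=P}$-hard to decide whether a CNF formula $\varphi(u_1,\dots,u_k)$ has equally many solutions with $u_1=0$ and with $u_1=1$.

Introduce variables $\bar u_1,\dots,\bar u_k,u'$. Require each pair $(u_i,\bar u_i)$, and the pair $(u_1,u')$, to be neither all $0$ nor all $1$. Require the literals of each clause of $\varphi$ not to be all $0$. The solutions correspond bijectively to those of $\varphi$, and have sign $(-1)^{k+1-u_1}$.

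It remains to express the two kinds of condition on a set $S$ of variables. For each condition introduce a new variable $t$, and use
$$\sum_{t\in\{0,1\}}(-1)^t\prod_{x\in S}[x\le t]=-[S\text{ is not all }0],\qquad
\sum_{t\in\{0,1\}}(-1)^t\prod_{x\in S}[t\le x]=[S\text{ is not all }1].$$
Number the new variables of the first kind before all others, and those of the second kind after all others. The resulting list $\Sigma$ has the required form, and $Z(\Sigma)=\pm\sum_{u\text{ satisfying }\varphi}(-1)^{u_1}$. ∎

Lemmas 3–6 prove the hardness assertion of Theorem D.

Now suppose a rule as in Theorem D exists. The point $p$ is a vertex of a polytope containing $\mathcal N(W_{I,J})$. So $p\in\mathcal N(W_{I,J})$ if and only if $p$ lies in one of the zonotopes of the rule. The object indexing that zonotope is a certificate, which can be checked by linear programming. Hence $\mathsf{C_=P}\subseteq\mathsf{coNP}$. The known inclusion $\mathsf{PH}\subseteq\mathsf{NP}^{\mathsf{C_=P}}$ (see [IPP]) then gives $\mathsf{PH}=\Sigma_2^{\mathsf p}$. ∎

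The idea of using $\mathsf{C_=P}$-hardness to exclude combinatorial rules comes from Ikenmeyer, Pak and Panova [IPP], who applied it to characters of symmetric groups.

## References

- **[AMSS]** P. Aluffi, L. Mihalcea, J. Schürmann, C. Su, *Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem*, Ann. Sci. Éc. Norm. Supér. 57 (2024), 87–141.
- **[COZZ]** Y. Cao, A. Okounkov, Y. Zhou, Z. Zhou, *Stable envelopes for critical loci*, arXiv:2512.23929.
- **[FRW]** L. Fehér, R. Rimányi, A. Weber, *Motivic Chern classes and K-theoretic stable envelopes*, Proc. London Math. Soc. 122 (2021); arXiv:1802.01503.
- **[IPP]** C. Ikenmeyer, I. Pak, G. Panova, *Positivity of the symmetric group characters is as hard as the polynomial time hierarchy*, IMRN (2024); arXiv:2207.05423.
- **[K]** J. Koncki, *Comparison of motivic Chern classes and stable envelopes for cotangent bundles*, J. Topol. 15 (2022); arXiv:2006.02403.
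- **[KW]** J. Koncki, A. Weber, *Twisted motivic Chern class and stable envelopes*, Adv. Math. 404 (2022); arXiv:2101.12515.
- **[LLT]** A. Lascoux, B. Leclerc, J.-Y. Thibon, *Flag varieties and the Yang–Baxter equation*, Lett. Math. Phys. 40 (1997); arXiv:q-alg/9607015.
- **[MNS]** L. Mihalcea, H. Naruse, C. Su, *Left Demazure–Lusztig operators on equivariant (quantum) cohomology and K-theory*, IMRN (2022); arXiv:2008.12670.
- **[O]** A. Okounkov, *Inductive construction of stable envelopes*, Lett. Math. Phys. 111 (2021).
- **[RTV]** R. Rimányi, V. Tarasov, A. Varchenko, *Elliptic and K-theoretic stable envelopes and Newton polytopes*, Selecta Math. 25 (2019); arXiv:1705.09344.
- **[SXZ]** C. Su, R. Xiong, C. Zhong, *Motivic Chern classes of open projected Richardson varieties and of affine Schubert cells*, arXiv:2603.07269.
- **[SZZ]** C. Su, G. Zhao, C. Zhong, *On the K-theory stable bases of the Springer resolution*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

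Theorem and lemma numbers in citations refer to the arXiv versions.
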